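# Beyond compact generation: the exact range of the Auslander–Glasner–Weiss theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, extending work of Auslander–Glasner–Weiss and Reid, proved that a pointwise almost periodic zero-dimensional flow of a compactly generated group has closed orbit closure relation. We replace compact generation by a Ramsey-theoretic condition that is necessary and sufficient. For a countable group, the condition is that some finitely generated subgroup is a Ramsey subgroup. It holds for a solvable group that is not finitely generated. We also determine the groups whose zero-dimensional distal flows are equicontinuous, with an algebraic criterion in the countable case. Finally, we prove a local form of Dai's recurrence theorem, answering a question of his.

## 1. Introduction

A *flow* is a jointly continuous action of a topological group $G$ on a locally compact Hausdorff space $X$. A *minimal set* is a nonempty compact invariant set in which every orbit is dense. A point is *almost periodic* (a.p.) if its orbit closure is a minimal set. A flow is *distal* if its orbit closures are compact and $\overline{G(x,y)}$ misses the diagonal whenever $x\ne y$.

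For a zero-dimensional flow with compact orbit closures, consider the following conditions.

1. The flow is pointwise a.p., that is, $X$ is a union of minimal sets.
2. The relation $R_o=\{(x,y):y\in\overline{Gx}\}$ is closed.
3. The map $x\mapsto\overline{Gx}$ is continuous for the Vietoris topology.
4. The set $\bigcap_{g\in G}gU$ is open for every compact open $U$.
5. For each $x$ and each neighbourhood $U$ of $x$, there are a neighbourhood $V$ of $x$ and a finite $F\subseteq G$ with $GV\subseteq FU$.

### Previous results

Auslander, Glasner and Weiss [AGW] proved that (1) and (2) are equivalent when $G$ is finitely generated and $X$ is compact metrizable. They also proved equivalence with a recurrence condition defined by word length. Earlier results for abelian groups are in [GH]. Reid [R] extended the theorem to equicontinuously generated groups of homeomorphisms of locally compact spaces. Dai [D, Theorem 2.6a] proved that (1)–(5) and pointwise recurrence are equivalent for every compactly generated group, and deduced the equicontinuously generated case with compact orbit closures.

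In these settings, zero-dimensional distal flows are equicontinuous; this extends a theorem of Ellis [E1]. Liang, Shi, Xie and Xu [LSXX] proved that a distal expansive action of a finitely generated group on a compact metric space has finite phase space. Counterexamples for particular infinitely generated groups appear in [MW] and [LSXX].

The recurrence method uses limits of large balls in the group. Among countable groups it cannot go further: Bitar, Donoso and Petite [BDP, §2] show that only finitely generated groups have a proper right-invariant metric whose horoballs are all nonempty. To our knowledge, the groups satisfying the conclusions of these theorems had not been determined.

### New results

Following Blass [B], call a subgroup $H\le G$ *Ramsey* if, for every colouring of $G/H$ with finitely many colours and every finite $E\subseteq G/H$, some translate $gE$ is monochromatic. The group $G$ itself is Ramsey, and any subgroup containing a Ramsey subgroup is Ramsey.

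**Definition.** A topological group $G$ has *property* (R) if, for every open subgroup $L$ of countable index, there is a finite $F\subseteq G$ such that $\langle L,F\rangle$ is Ramsey in $G$.

Compactly generated groups have (R): finitely many cosets of $L$ cover a compact generating set, so we can arrange $\langle L,F\rangle=G$. A countable discrete group has (R) exactly when it has a finitely generated Ramsey subgroup.

A group is *$\omega$-narrow* if, for every identity neighbourhood $O$, there is a countable set $D$ with $G=OD$. Call a flow *narrow* if it remains jointly continuous for some $\omega$-narrow group topology coarser than or equal to the given one. This topology need not be Hausdorff. Narrowness is automatic in each of two cases:

- $G$ is $\sigma$-compact or separable, and $X$ is arbitrary;
- $X$ is second countable, and $G$ is arbitrary (see §2).

In particular, all flows of countable or compactly generated groups are narrow.

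A compact invariant set $N$ is *isolated* if $N=\bigcap_{g\in G}gW$ for some compact neighbourhood $W$ of $N$.

**Theorem A.** *For any topological group $G$, the following are equivalent.*

- (a) *$G$ has property* (R).
- (b) *In every narrow pointwise a.p. $G$-flow, every isolated compact invariant set is open.*
- (c) *In every narrow $G$-flow, $GU$ is compact whenever $U$ is a compact open set of a.p. points.*
- (d) *Conditions* (1)–(5) *are equivalent for every narrow zero-dimensional $G$-flow with compact orbit closures.*
- (e) *Every pointwise a.p. $G$-flow on the Cantor set has closed orbit closure relation.*

Parts (b) and (c) make no assumption on dimension. The next theorem shows that (R) is strictly weaker than compact generation.

**Theorem B.**

- (i) *There is a countable discrete torsion-free solvable group of derived length $3$ that has* (R) *and is not finitely generated.*
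- (ii) *A countable discrete group that is metabelian, locally nilpotent or locally finite has* (R) *if and only if it is finitely generated.*

Say that a subgroup $H$ *splits* a minimal set $M$ if $M$ has an $H$-invariant relatively clopen subset other than $\varnothing$ and $M$. We write $\widehat G$ for the profinite completion of a discrete group $G$.

**Theorem C.** *For any topological group $G$, the following are equivalent.*

- (a) *For every open subgroup $L$ of countable index, there is a finite $F$ such that $\langle L,F\rangle$ splits no minimal distal $G$-flow.*
- (b) *Every narrow zero-dimensional distal $G$-flow is equicontinuous.*
- (c) *Every distal expansive $G$-flow on a compact metric space is finite.*
- (d) *$G$ has no minimal distal expansive flow on the Cantor set.*

*Suppose that $G$ is discrete and is the union of finitely generated subgroups $G_1\le G_2\le\cdots$. Let $\pi_n:\widehat G_n\to\widehat G$ be the natural maps and put $C_n=\ker\pi_n$. Then* (a)–(d) *are also equivalent to:*

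- (e) *Some $\pi_n$ is surjective, and for every finite group $Q$, every sequence of continuous homomorphisms $\varphi_n:C_n\to Q$ compatible with the natural maps $C_n\to C_{n+1}$ is trivial.*

*A countable discrete abelian group satisfies these conditions if and only if $G/H$ is divisible for some finitely generated subgroup $H$.*

For example, $\mathbb Z[1/2]$ satisfies the conditions of Theorem C but not those of Theorem A.

Dai's recurrence is defined only for compactly generated groups; we recall it in §7. For these groups we make the recurrence theorem local and remove the hypothesis of compact orbit closures.

**Theorem D.** *Let $G$ be generated by a compact set $\Gamma=\Gamma^{-1}\ni e$, and let $X$ be any $G$-flow. Suppose that $x$ has a neighbourhood base of compact open sets, and that all points in some neighbourhood of $x$ are $\Gamma$-recurrent. Then $x$ is a.p.*

This answers the question in [D, Remark 2.8(2)]. Theorems A and D, together with the elementary implications in [D, Lemma 2.3], contain Dai's main theorem.

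## 2. Preliminaries

We use the following standard facts.

**(F1)** A point $x$ is a.p. if and only if, for each neighbourhood $U$ of $x$, there is a finite $F$ with $Gx\subseteq FU$ [GH], [R, §3].

**(F2)** Distal flows are pointwise a.p. [E1]. Distality passes to subflows, finite products, and factors of compact flows.

**(F3)** A compact zero-dimensional flow is equicontinuous if and only if each clopen set has finitely many translates. For discrete $G$, this holds if and only if the action extends to a continuous action of $\widehat G$.

**(F4)** A metrizable minimal distal flow with more than one point has an equicontinuous factor with more than one point. Factor maps between metrizable minimal distal flows are open [F].

**Compactification.** Let $X^+=X\cup\{\infty\}$ be the one-point compactification, with $\infty$ isolated if $X$ is compact. The action fixing $\infty$ is jointly continuous. Indeed, given $g\in G$ and a compact $K\subseteq X$, there are a neighbourhood $O$ of $g$ and a compact $K'$ with $O^{-1}K\subseteq K'$. Then $O(X^+\setminus K')\subseteq X^+\setminus K$.

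It follows that if $X$ is narrow, then so is $X^+$. So are $X\times X$ and the open invariant subsets of $X$.

If $X$ is second countable, then $X^+$ is compact metrizable and $\operatorname{Homeo}(X^+)$ is a second countable topological group. Pulling its topology back to $G$ shows that $X$ is narrow.

**Coding.** Let $L\le G$ be open and let $\Sigma$ be finite. The formula $(g\chi)(\omega)=\chi(g^{-1}\omega)$ makes $\Sigma^{G/L}$ a compact flow. It is metrizable and expansive when $G/L$ is countable.

If $U$ is an $L$-invariant clopen subset of a compact flow $M$, define
$$\kappa_U:M\to\{0,1\}^{G/L},\qquad \kappa_U(x)(gL)=1_{gU}(x).$$
This map is continuous and equivariant. Note also that the stabilizer of a clopen subset of $M$ is open, by the tube lemma.

The next lemma is the usual translation between Ramsey properties and minimal flows, as in [KPT].

**Lemma 1.** *An open subgroup $H$ is Ramsey if and only if it splits no minimal $G$-flow.*

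*Proof.* By compactness, $H$ is Ramsey if and only if the orbit closure of every finite colouring of $G/H$ contains a constant colouring.

Suppose $H$ is Ramsey and $U$ is an $H$-invariant clopen subset of a minimal flow $M$. The minimal set $\kappa_U(M)\subseteq\{0,1\}^{G/H}$ contains a constant colouring, so it consists of that colouring alone. Hence $U=\varnothing$ or $U=M$.

If $H$ is not Ramsey, some $\Sigma^{G/H}$ has a minimal subset $M$ containing no constant colouring. The sets $\{\chi\in M:\chi(H)=i\}$, for $i\in\Sigma$, are clopen and $H$-invariant, and they cover $M$. None equals $M$, since otherwise invariance would make every element of $M$ constant. Thus $H$ splits $M$. ∎

## 3. Isolated invariant sets

The following proposition gives sufficiency in both Theorem A and Theorem C. Its last step is a nested compactness argument of the kind used by Reid [R, §2]. There the sets are shells defined by word length. Here they are compact sets that certain minimal sets are forced to meet.

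**Proposition 2.** *Let $X$ be a narrow pointwise a.p. $G$-flow. Suppose that, for every open subgroup $L$ of countable index, there is a finite $F$ such that $\langle L,F\rangle$ splits no minimal subset of $X$. Then every isolated compact invariant subset of $X$ is open.*

*Proof.* The hypothesis survives when the topology of $G$ is made coarser. We may therefore assume that $G$ is $\omega$-narrow, so that every open subgroup has countable index.

Let $N=\bigcap_g gW_0$, where $W_0$ is a compact neighbourhood of $N$.

**Step 1.** *There are compact neighbourhoods $W_n$ of $N$ with $W_{n+1}\subseteq\operatorname{int}W_n$ and $\bigcap_nW_n=N$.*

By the tube lemma, there are an identity neighbourhood $O$ and an open $V\supseteq N$ with $OV\subseteq W_0$. Write $G=OD$ with $D$ countable. If $Dx\subseteq V$, then $Gx\subseteq W_0$, so $x\in N$. Hence $N=\bigcap_{d\in D}d^{-1}V$ is a compact $G_\delta$ set. Local compactness now gives the sets $W_n$.

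**Step 2.** *For each $n\ge1$, there is a compact $B_n\subseteq W_n\setminus N$ such that every minimal set meeting $W_n\setminus N$ meets $B_n$.*

Choose a symmetric open identity neighbourhood $O$ and an open $V\supseteq N$ with $OV\subseteq W_n$. Apply the hypothesis to $L=\langle O\rangle$, taking $F$ symmetric. Since $N$ is invariant, we can shrink $V$ around $N$ so that
$$(O\cup F)V\subseteq W_n .$$
Put $B_n=W_n\setminus V$.

Suppose a minimal set $M$ meets $W_n\setminus N$ and misses $B_n$. Then $M\cap W_n=M\cap V$ is a nonempty clopen subset of $M$. The symmetric set $O\cup F$ maps it into itself, so it is $\langle L,F\rangle$-invariant. It must therefore equal $M$. Thus $M\subseteq W_0$, and so $M\subseteq N$, a contradiction.

**Step 3.** *If $N$ is not open, some orbit outside $N$ meets every $W_n$.*

If $N$ is not open, each $W_n\setminus N$ is nonempty. Every point lies in a minimal set, so each $B_n$ is nonempty. For $n\ge1$, choose a compact set $A_n$ with
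$$B_n\subseteq\operatorname{int}A_n\subseteq A_n\subseteq(\operatorname{int}W_{n-1})\setminus N .$$

Let $x\in A_{n+1}$. Then $x\in W_n\setminus N$, so the minimal set $\overline{Gx}$ meets $B_n$. Hence $Gx$ meets $\operatorname{int}A_n$. The translates of $\operatorname{int}A_n$ therefore cover $A_{n+1}$, and there is a finite $E_n\subseteq G$ with
$$A_{n+1}\subseteq E_nA_n .$$

Let $P_n$ be the set of $x_1\in A_1$ for which there are $x_2\in A_2,\dots,x_n\in A_n$ with $x_{i+1}\in E_ix_i$ for all $i<n$. This set is compact because the $E_i$ are finite. It is nonempty, since we can start at any $x_n\in A_n$ and work backwards. Also $P_{n+1}\subseteq P_n$.

Choose $x\in\bigcap_nP_n$. Then $x\notin N$, and $Gx$ meets $A_{n+1}\subseteq W_n$ for every $n$. This proves Step 3.

For such a point $x$, compactness shows that $\overline{Gx}$ meets $\bigcap_nW_n=N$. Since $\overline{Gx}$ is minimal, it lies in $N$. This contradicts $x\notin N$. Hence $N$ is open. ∎

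## 4. Proof of Theorem A

**(a)⇒(b).** Combine Lemma 1 and Proposition 2.

**(b)⇒(c).** The set $Y=GU$ is open and invariant. Any minimal set meeting $U$ lies in $Y$, so $Y$ is a union of minimal sets. Thus $Y^+$ is narrow and pointwise a.p.

The set $Y^+\setminus U$ is a compact neighbourhood of $\infty$, and $\bigcap_g g(Y^+\setminus U)=\{\infty\}$. By (b), $\{\infty\}$ is open in $Y^+$. Hence $Y$ is compact.

**(c)⇒(d).** Assume (1), and let $U$ be compact open. By (c), $GU$ is compact, so $GU=FU$ for some finite $F$. This gives (5). The set $V=GU\setminus U$ is compact open, so $GV$ is compact. Therefore
$$\bigcap_g gU=GU\setminus GV$$
is open, which gives (4).

The remaining implications hold for every group.

- (5)⇒(1) follows from (F1).
- (4)⇒(3). Any open neighbourhood of $\overline{Gx}$ contains a compact open neighbourhood $U$ of $\overline{Gx}$. The set $\bigcap_g gU$ is a neighbourhood of $x$ whose points have orbit closures in $U$. This proves upper semicontinuity. Lower semicontinuity holds because, for open $V$, the set $\{x:\overline{Gx}\cap V\neq\varnothing\}=GV$ is open.
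- (3)⇒(2). If $y\notin\overline{Gx}$, choose disjoint open sets $V\ni y$ and $W\supseteq\overline{Gx}$. Then $\{x':\overline{Gx'}\subseteq W\}\times V$ is a neighbourhood of $(x,y)$ missing $R_o$.
- (2)⇒(1). If $g_ix\to y$, then the pairs $(g_ix,x)\in R_o$ converge to $(y,x)$. Hence $x\in\overline{Gy}$, and $\overline{Gx}$ is minimal.

**(d)⇒(e).** Flows on the Cantor set are narrow.

**(e)⇒(a).** Suppose (R) fails for an open subgroup $L$ of countable index. Enumerate coset representatives $t_1,t_2,\dots$ and put $L_n=\langle L,t_1,\dots,t_n\rangle$. These subgroups increase to $G$, and none is Ramsey. By Lemma 1, there are minimal flows $M_n$ with $L_n$-invariant clopen sets $\varnothing\ne U_n\ne M_n$.

Code all these flows over the same countable set $G/L$:
$$X_n=\kappa_{U_n}(M_n)\subseteq\{0,1\}^{G/L}.$$
Each $X_n$ is minimal. Every element of $X_n$ is constant on $L_n/L$, and both constant values occur. The sets $L_n/L$ increase to $G/L$.

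A point of $\overline{\bigcup_nX_n}$ that lies in no $X_n$ belongs to $\overline{\bigcup_{n\ge m}X_n}$ for every $m$. It is therefore constant on every $L_m/L$, and so is one of the constant colourings $\mathbf 0,\mathbf 1$. Hence
$$X=\{\mathbf 0,\mathbf 1\}\cup\bigcup_nX_n$$
is a compact metrizable zero-dimensional pointwise a.p. flow.

Choose $\xi_n,\eta_n\in X_n$ with $\xi_n=0$ and $\eta_n=1$ on $L_n/L$. Then $(\xi_n,\eta_n)\in R_o$, while
$$(\xi_n,\eta_n)\to(\mathbf 0,\mathbf 1)\notin R_o .$$
The product of $X$ with a Cantor set carrying the trivial action violates (e). ∎

## 5. Proof of Theorem B

**(ii)** For each of the listed classes, every maximal subgroup of a finitely generated subgroup $K\le G$ has finite index in $K$. This is elementary for finite and nilpotent $K$, and is a theorem of P. Hall [H] for metabelian $K$. We use only this property.

It suffices to show that a proper finitely generated subgroup $H<G$ is not Ramsey. Choose $g\notin H$ and put $K=\langle H,g\rangle$. Since $K$ is finitely generated, $H$ lies in a maximal subgroup $P$ of $K$. Then $K/P$ is finite and $g\notin P$.

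Fix a left transversal $T$ of $K$ in $G$. Colour $G/H$ by
$$tkH\longmapsto kP\qquad(t\in T,\ k\in K).$$
The two elements of $tk\{H,gH\}$ have the distinct colours $kP$ and $kgP$. So no translate of $\{H,gH\}$ is monochromatic.

**(i)** We use Gallai's theorem [GRS]: for every finite colouring of $\mathbb Z^m$ and every finite $E\subseteq\mathbb Z^m$, there are $a\in\mathbb Z^m$ and an integer $r\ge1$ such that $a+rE$ is monochromatic.

Let $V$ be a rational vector space of countably infinite dimension, and put
$$A=\bigoplus_{j\in\mathbb Z}V .$$
Choose a sequence $(\lambda_j)_{j\in\mathbb Z}$ of positive integers in which every positive integer occurs in arbitrarily long consecutive runs. Let $s\in\operatorname{Aut}(A)$ move coordinate $j$ to coordinate $j+1$. Let $d\in\operatorname{Aut}(A)$ multiply coordinate $j$ by $\lambda_j$. Define
$$H=\langle s,d\rangle,\qquad G=A\rtimes H .$$

The group $H$ embeds in $(\mathbb Q_{>0})^{\mathbb Z}\rtimes\mathbb Z$, so it is torsion-free and metabelian. Thus $G$ is countable, torsion-free and solvable of derived length at most $3$.

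Every finite subset of $G$ lies in a proper subgroup $\big(\bigoplus_jV_0\big)\rtimes H$, where $V_0\le V$ is finite-dimensional. So $G$ is not finitely generated.

We show that $H$ is Ramsey. Identify $G/H$ with $A$, so that $(a,h)\in G$ acts by $v\mapsto a+hv$. Fix a finite colouring of $A$ and a finite $E\subseteq A$. The subgroup generated by $E$ is free abelian of finite rank. By Gallai's theorem, some $a+rE$ is monochromatic.

The element $h=s^{-k}ds^k$ multiplies coordinate $j$ by $\lambda_{j+k}$. The elements of $E$ are supported on a common finite set of coordinates. We can therefore choose $k$ so that $hv=rv$ for all $v\in E$. Then $(a,h)E=a+rE$ is monochromatic.

Thus $G$ has a two-generator Ramsey subgroup, and so has (R). By (ii), it is not metabelian. ∎

**Remark 3.** Reid's hypothesis does not cover all pointwise a.p. flows of this group. Its universal minimal flow $M$ is free and extremally disconnected [E2], and has no isolated points. We construct a clopen subset of $M$ with trivial stabilizer.

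Start with $P=Q=\varnothing$ and consider each $g\ne e$ in turn. Choose $x\notin P\cup Q$. If $gx\in P$, add a clopen neighbourhood of $x$ to $Q$. Otherwise add clopen neighbourhoods of $x$ and $gx$ to $P$ and $Q$, respectively. Take these neighbourhoods small enough that $P\cap Q=\varnothing$ and $P\cup Q\ne M$ still hold.

The closure $U$ of the union of all the sets $P$ is clopen and misses all the sets $Q$. Hence $gU\ne U$ for every $g\neq e$. If $S\subseteq G$ acts equicontinuously, then $\{s^{-1}U:s\in S\}$ is finite by Arzelà–Ascoli. So $S$ is finite and does not generate $G$.

## 6. Proof of Theorem C

### Equivalence of (a)–(d)

**(a)⇒(b) and (a)⇒(c).** Let $X$ be narrow and distal. By (F2) and (a), Proposition 2 applies to $X\times X$.

Suppose $X$ is zero-dimensional. Fix $x\in X$ and a neighbourhood $\varepsilon$ of the diagonal. Choose a compact open $W$ with $\overline{G(x,x)}\subseteq W\subseteq\varepsilon$. The invariant set $\bigcap_g gW$ is isolated, hence open, and it contains $(x,x)$. So for all $y$ near $x$ we have $(gx,gy)\in\varepsilon$ for every $g$. This proves (b).

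Suppose instead that $X$ is compact metric and expansive. Then the diagonal is an isolated invariant set, hence open. So $X$ is discrete and therefore finite. This proves (c).

**(b)⇒(d) and (c)⇒(d).** The second implication is immediate. The first holds because a compact metric flow that is equicontinuous and expansive is finite.

**(d)⇒(a).** Assume (d). We first prove:

> (∗) If a clopen subset $U$ of a minimal distal $G$-flow $M$ has countably many translates, then it has finitely many.

Code $M$ over the cosets of the stabilizer of $U$. The image is minimal, distal, expansive, metrizable and zero-dimensional. If it were infinite, minimality would exclude isolated points, making it a Cantor set. By (d) it is finite. Every translate of $U$ is the preimage of a subset of this image, so (∗) follows.

Suppose (a) fails. As in §4, there are open subgroups $L_1\le L_2\le\cdots$ of countable index, with union $G$, each of which splits a minimal distal flow. By (∗), the stabilizer of the splitting set is a proper finite-index subgroup $P_n\ge L_n$.

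Each $L_m$ lies in subgroups of arbitrarily large finite index. Otherwise the decreasing sequence $P_m\cap\dots\cap P_j$ would stabilize, and $P=\bigcap_{j\ge m}P_j$ would have finite index. For large $j$, the group $L_j$ would contain a transversal of $P$. This would force $P_j=G$, a contradiction.

We now choose subgroups $K_n$ and elements $g_n$ recursively, starting with $m_1=1$. Put $J_n=K_1\cap\dots\cap K_{n-1}$, with $J_1=G$. Choose:

- a subgroup $K_n\ge L_{m_n}$ of finite index greater than $[G:J_n]$;
- an element $g_n\in J_n\setminus K_n$;
- an integer $m_{n+1}>m_n$ with $g_n\in L_{m_{n+1}}$.

The $K_n$ are open, their indices strictly increase, and $g_n\in K_j$ exactly when $j\ne n$.

We build a two-point extension, in the spirit of the examples in [MW]. Let $Y$ be the orbit closure of $y_0=(K_n)_n$ in $\prod_nG/K_n$. It is distal, hence minimal. Let $f_n:Y\to\mathbb Z/2$ be the indicator of the set where the $n$th coordinate equals $K_n$. Define
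$$c(g,y)=\sum_n\big(f_n(gy)-f_n(y)\big)\in\mathbb Z/2 .$$
On the open set $L_{m_n}\times Y$, all terms with index at least $n$ vanish. So $c$ is well defined and continuous. It satisfies $c(gh,y)=c(g,hy)+c(h,y)$. Hence
$$g(y,i)=(gy,\ i+c(g,y))$$
defines a compact metrizable flow on $Z=Y\times\mathbb Z/2$.

This flow is distal. Pairs with different first coordinates are distal because $Y$ is, and two distinct points in one fibre always have different second coordinates.

Every minimal subset of $Z$ projects onto $Y$, so $Z$ is the union of at most two minimal sets. Each has only countably many clopen subsets. Applying (∗) in each, we see that $U=Y\times\{0\}$ has finitely many translates.

The set $g^{-1}U$ is the graph of $c(g,\cdot)$. So there are only finitely many functions $c(g,\cdot)$. However, $h\mapsto c(g_n,hy_0)$ is the indicator of $K_n\cup g_n^{-1}K_n$. This set occupies the proportion $2/[G:K_n]$ of the left cosets of any finite-index subgroup of $K_n$. These proportions are distinct, so the functions $c(g_n,\cdot)$ are pairwise distinct. This contradiction proves (a).

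### The algebraic criterion

**Lemma 4.** *A metrizable zero-dimensional minimal distal flow with more than one point has a finite factor with more than one point.*

*Proof.* By (F4), it has an open factor map onto an equicontinuous flow with more than one point. Images of clopen sets are clopen and form a base, so this factor is zero-dimensional. By (F3), a nonempty proper clopen subset of the factor has finitely many translates. The atoms of the Boolean algebra they generate form the required finite factor. ∎

Now let $G=\bigcup_nG_n$ be as in the theorem.

**(e)⇒(d).** Let $X$ be a distal $G$-flow on the Cantor set. We show that it is equicontinuous, and hence not expansive.

Each $G_n$ is finitely generated, so it satisfies (a) and acts equicontinuously. By (F3), its action extends to a continuous homomorphism
$$\rho_n:\widehat G_n\to\operatorname{Homeo}(X).$$
These homomorphisms are compatible, because $G_n$ is dense in $\widehat G_n$.

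The increasing union $\Lambda=\bigcup_n\rho_n(C_n)$ is a group contained in the uniform closure of the image of $G$. Thus $\overline{\Lambda(x,y)}\subseteq\overline{G(x,y)}$ for all $x,y$, and $\Lambda$ acts distally.

Suppose $\Lambda$ moves a point $x$. By Lemma 4, the minimal $\Lambda$-flow $\overline{\Lambda x}$ has a finite factor $T$ with $|T|>1$. The resulting homomorphisms $C_n\to\operatorname{Sym}(T)$ are compatible and not all trivial. They are continuous, since $C_n$ acts continuously on $\overline{\Lambda x}$ and the fibres over $T$ are clopen. This contradicts (e). So each $\rho_n$ is trivial on $C_n$.

Choose $m$ with $\pi_m$ surjective. For $n\ge m$, the group $\widehat G_n$ is the product of $C_n$ and the image of $\widehat G_m$. Hence $\rho_n(\widehat G_n)=\rho_m(\widehat G_m)$. The image of $G$ lies in this compact group, so the flow is equicontinuous.

**(a) and (b) imply (e).** Taking $L=\{e\}$ in (a), we find a $G_m$ that splits no minimal distal flow. It lies in no proper finite-index subgroup $P$, since it would then split $G/P$. So $\pi_m$ is surjective. A compatible sequence is trivial if a tail of it is trivial, so we may assume $m=1$.

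A continuous surjective homomorphism of profinite groups has a continuous set-theoretic section [S, I.1.2]. Choose such a section $\sigma_1$ of $\pi_1$, normalized so that $\sigma_1(1)=1$. Composing with $\widehat G_1\to\widehat G_n$ gives a section $\sigma_n$ of each $\pi_n$.

Let $\varphi_n:C_n\to Q$ be a compatible sequence as in (e). For $a\in\widehat G_n$ and $(y,q)\in\widehat G\times Q$, put
$$a\cdot(y,q)=\Big(\pi_n(a)y,\ \ \varphi_n\big(\sigma_n(\pi_n(a)y)^{-1}\,a\,\sigma_n(y)\big)\,q\Big).$$
The argument of $\varphi_n$ lies in $C_n$. The middle section terms cancel under composition, so this is a continuous action of $\widehat G_n$. These actions are compatible and define an action of $G$.

This $G$-flow is distal. It acts by translations on $\widehat G$, and distinct points in one fibre always have distinct $Q$-coordinates. By (b) and (F3), it extends to a continuous action of $\widehat G$.

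The action of $\widehat G_n$ through $\pi_n$ agrees with the displayed action on the dense subgroup $G_n$, hence everywhere. So $C_n$ acts trivially. For $a\in C_n$ we obtain
$$(1,1)=a\cdot(1,1)=(1,\varphi_n(a)).$$
Thus every $\varphi_n$ is trivial.

### Abelian groups

Let $G$ be countable, discrete and abelian. If (a) holds, we have just seen that some finitely generated $H$ lies in no proper finite-index subgroup. Then $G/H$ has no quotient $\mathbb Z/p$ for any prime $p$, so it is divisible.

Conversely, suppose $H$ is finitely generated and $G/H$ is divisible. If $H$ split a minimal distal flow, coding would give a minimal distal subflow of $\{0,1\}^{G/H}$ with more than one point. The subgroup $H$ acts trivially on this subflow. Lemma 4 would then give a nontrivial finite quotient of $G/H$, which is impossible. So (a) holds, with $F$ a generating set of $H$. ∎

**Remark 5.** The second half of (e) cannot be omitted. Let $M=C(\mathbb Z_2,\mathbb Z/2)$, and let $t$ act on $M$ through the dyadic odometer. The group $M\rtimes\langle t\rangle$ has a minimal distal expansive Cantor flow [LSXX, §4].

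The operator $t-1$ is locally nilpotent on $M$, since $(t-1)^{2^n}=t^{2^n}-1$. It is also surjective, since a function of period $2^n$ sums to zero over $2^{n+1}$ consecutive points. Hence $M$ has no nonzero finite quotient module. So $\langle t\rangle$ is dense in the profinite completion, and the first half of (e) holds.

## 7. Proof of Theorem D

We recall Dai's recurrence of type I. Let $|g|$ be word length with respect to $\Gamma$, and put $K(g)=\Gamma^{|g|-1}g$ for $g\ne e$. A net $(g_i)$ with $|g_i|$ increasing to infinity determines a *cone* $C$. This is the set of all limits of elements $c_j\in K(g_{i_j})$ chosen along subnets. A point $y$ is *$\Gamma$-recurrent* if $Cy$ meets every neighbourhood of $y$, for every cone $C$.

Let $U$ be a compact open set of $\Gamma$-recurrent points. We claim that $GU$ is compact. The argument adapts the proof of [D, Proposition 4.9].

If $\Gamma^nU=\Gamma^{n-1}U$ for some $n$, then $GU=\Gamma^nU$ is compact. Otherwise, choose $g_n\in\Gamma^n$ and $y_n\in U$ with $g_ny_n\notin\Gamma^{n-1}U$. Then $|g_n|=n$, and symmetry of $\Gamma$ gives
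$$K(g_n)y_n\cap U=\varnothing .$$

Pass to a subnet, with monotone index map $i\mapsto n(i)$, such that $y_{n(i)}\to y\in U$. Let $C$ be the cone determined by $(g_{n(i)})$. Each $c\in C$ is a limit of elements $c_j\in K(g_{n(i_j)})$. By joint continuity and openness of $U$,
$$cy=\lim_j c_j\,y_{n(i_j)}\notin U .$$
Thus $Cy\cap U=\varnothing$, contradicting recurrence of $y$. This proves the claim.

Now let $x$ be as in the theorem. For every sufficiently small compact open neighbourhood $U$ of $x$, the claim gives a finite $F$ with $Gx\subseteq GU=FU$. By (F1), $x$ is a.p. ∎

## 8. Remarks on the hypotheses

**Paratopological groups.** Dai allows a Hausdorff group topology in which inversion need not be continuous. Our results cover this setting too.

The proof of Theorem D does not use continuity of inversion. For Theorem A, refine the topology using the embedding $g\mapsto(g,g^{-1})$ into $G\times G$. This makes $G$ a topological group, and the action remains continuous. A compact symmetric generating set $\Gamma$ remains compact, since $\{(g,h)\in\Gamma\times\Gamma:gh=e\}$ is closed. Conditions (1)–(5) do not involve the topology of $G$.

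**Narrowness.** It cannot be deleted from Theorem A. Let $G$ be the discrete group $\operatorname{Alt}(5)^{\mathbb N}$. By Koppelberg and Tits [KT], $G$ is not the union of an increasing sequence of proper subgroups. Hence every subgroup of countable index generates $G$ together with a finite set, and $G$ has (R).

Extend each $g\in G$ continuously to $\beta\mathbb N$. Let $G$ act on $X=\beta\mathbb N\times\operatorname{Alt}(5)$ by $g(p,a)=(p,g(p)a)$. All orbits in $X\times X$ are finite, so $X\times X$ satisfies (1).

Fix $a\ne1$. The points $((p,1),(q,1))$ and $((p,1),(q,a))$ lie in the same orbit exactly when $p\ne q$. Letting $q$ tend to a nonisolated point $p$ shows that (2) fails.

We do not characterize the groups for which (1) implies (2) in all zero-dimensional flows, including non-narrow ones. This issue does not arise for $\sigma$-compact or separable groups, or for second countable phase spaces.
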